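\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title[Algebraic decay to traveling waves]
{A Direct Proof of Algebraic Decay to Traveling Wave Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Viscous conservation law, Korteweg--de Vries--Burgers equation,
traveling wave, maximum principle, weighted norm}
\subjclass[2020]{35Q53, 35B35, 35B40}

\begin{document}

\begin{abstract}
Engler proved that algebraic spatial decay of a perturbation of a monotone
traveling wave can be exchanged, without loss, for algebraic temporal decay, in
scalar conservation laws with viscosity and with or without dispersion. Short
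direct proofs of his theorems are given. A power of one explicit function
comparable to $1+t+|x|$ serves as a barrier in the viscous case and as an energy
weight in the dispersive case. No decay theory for the linearized equation is
needed. All positive decay exponents are allowed, and in the viscous case the
perturbation may be large. Engler's interpolation principle, which is no longer
required for these results, is also proved in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with monotone traveling waves $u=\phi(x-ct)$ of the equation
\begin{equation}\label{eq}
u_t+\beta u_{xxx}-\alpha u_{xx}+g(u)_x=0\qquad(x\in\R,\ t>0),
\end{equation}
where $\alpha>0$ and $\beta\ge0$. A quadratic flux $g$ gives the Burgers equation
for $\beta=0$ and the Korteweg--de Vries--Burgers equation for $\beta>0$.

Mass is conserved, so a perturbed wave should approach the translate of the
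profile from which it differs by zero mass. Let $\phi$ be that translate. The
perturbation is then measured by
\[
\Psi(x)=\int_{-\infty}^x\bigl(u(y,0)-\phi(y)\bigr)\,dy .
\]

Convergence for $\beta=0$ goes back to Il'in and Oleinik \cite{IO}, and
Sattinger \cite{Sa} developed the theory in exponentially weighted spaces.
Algebraic rates have been derived from families of weighted energy estimates
\cite{KM,MN,NR,YZZ}, from resolvent estimates \cite{JGK}, from bounds on the
Green's function \cite{Ho}, and from invariant manifolds \cite{BW}. The main
theorems of Engler \cite[Theorems 3.1 and 4.2]{En} give the full scale of rates
for both $\beta=0$ and $\beta>0$: if $k>1$ and $\Psi$ is small in a norm with
weight $(1+|x|)^k$, then $u-\phi$ is $O(t^{m-k})$ in the norm with weight
$(1+|x|)^m$, for all real $0<m<k$. His proof starts from exponential decay of the
linearized semigroup in exponentially weighted spaces. An interpolation theorem
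turns this into algebraic decay, and a convolution inequality and a bootstrap
argument lead back to the nonlinear equation.

My purpose is to prove these theorems without any of those steps. Far from the
front, perturbations are carried towards it at a positive speed. Hence
$t+\lambda|x|$ decreases along characteristics when $\lambda$ is large. This
suggests the function
\begin{equation}\label{z}
z(x,t)=1+\delta\bigl(t+\theta(x)\bigr),
\end{equation}
where $\theta\ge0$ grows linearly at both ends and $\delta>0$ is small. For
$\beta=0$, a multiple of $z^{-k}$ is a barrier for the integrated nonlinear
equation. For $\beta>0$, the energy with weight $z^{2k}$ does not increase. In
each case one computation yields all exponents $m$ together. The only other tool
is a smoothing estimate, over one unit of time, that comes from the equation with
constant coefficients. There is no spectral analysis and, in contrast with the
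usual energy method, no induction over exponents and no energy estimate for
derivatives.

Several ingredients are borrowed. The use of the maximum principle and barriers
for the integrated equation is due to \cite{IO}. The unweighted energy estimate
for $\beta>0$, including the absorption of the nonlinear term, is due to Pego
\cite{Pe}. Weighted identities for the third derivative are familiar from Kato
\cite{Ka}, and product weights $(1+t)^\gamma(1+|x|)^\mu$ from Kawashima and
Matsumura \cite{KM}. Functions of the sum of time and a Lyapunov function are a
known source of polynomial rates for Markov processes; see \cite{DFG}. What is
added here is the observation that \eqref{z} settles the nonlinear problems
directly.

Section 2 contains a short proof of Engler's interpolation principle. It is
included for its own sake and is not used afterwards. Section 3 treats
$\beta=0$ and Section 4 treats $\beta>0$. The short time estimates are proved in
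Appendix A. Where a statement in \cite{En} needs a qualification, this is
explained next to the corresponding theorem.

The following notation is used. Write $\|\cdot\|_p$ for the norm of $L^p$, and let
$L^{p,m}$ be the space with norm $\|y\|_{p,m}=\|(1+|x|)^my\|_p$. A real number
$k>0$ is fixed throughout. For a function of $x$ and $t$, put
\[
[y]_p(t)=\|(1+t+|x|)^k\,y(\cdot,t)\|_p .
\]
Since $(1+|x|)^m(1+t)^{k-m}\le(1+t+|x|)^k$,
\begin{equation}\label{trade}
\|y(\cdot,t)\|_{p,m}\le(1+t)^{m-k}\,[y]_p(t)\qquad(0\le m\le k).
\end{equation}
As in \cite{En}, variables are normalized so that $c=0$, $g(0)=g(1)=0$, the
profile decreases from $\phi(-\infty)=1$ to $\phi(\infty)=0$, and either
$(\alpha,\beta)=(1,0)$ or $\beta=1$. Except in Corollary \ref{cor}, $g$ is of
class $C^2$ with $g'$ and $g''$ bounded. The solution of \eqref{eq} is
$u=\phi+v_x$, where $v$ is the mild solution (see Appendix A) of
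\begin{equation}\label{v}
v_t+\beta v_{xxx}-\alpha v_{xx}+N(v_x)=0,\quad v(\cdot,0)=\Psi,
\qquad N(y)=g(\phi+y)-g(\phi).
\end{equation}
With $a=g'(\phi)$ and $K=\frac12\sup|g''|$, Taylor's formula gives
\begin{equation}\label{taylor}
|N(y)-ay|\le Ky^2 .
\end{equation}
Outside Section 2, constants $C$ depend only on $\alpha$, $g$, $\phi$ and $k$.

\section{An Interpolation Result}

Let $\Omega\subset\R^n$ be measurable, let $1\le p\le\infty$, and let
$X=L^p(\Omega)$. If $p=\infty$, then $X$ may also be the space of bounded
continuous, or of bounded uniformly continuous, functions. Consider a map
$S:X\to X$, possibly nonlinear, such that
\begin{equation}\label{hyp}
\|Su-Sw\|_p\le C_0\|u-w\|_p,\qquad
\|e^{\rho|x|}Su\|_p\le C_0e^{-t}\|e^{\rho|x|}u\|_p
\end{equation}
for some $C_0,\rho,t>0$ and all $u,w\in X$. In \cite[Theorems 2.1 and 2.2]{En},
the case $p<\infty$ is treated with $K$-functionals, and a separate argument
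covers linear maps for $p=\infty$. One proof suffices for both.

\begin{theorem}\label{interp}
There is a constant $C_1=C(k,p)(1+\rho^{-k})$ such that
\[
\|(1+|x|+t/\rho)^kSu\|_p\le C_0C_1\|u\|_{p,k}\qquad(u\in X\cap L^{p,k}).
\]
In particular, $\|Su\|_{p,l}\le C_0C_1(1+t/\rho)^{l-k}\|u\|_{p,k}$ for
$0\le l\le k$.
\end{theorem}

\begin{proof}
Put $\sigma=1+|x|$ and $\tau=\sigma+t/\rho$. Let $\chi:\R\to[0,1]$ be Lipschitz,
equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $r>0$ let
$u_r=\chi(\sigma/r)u\in X$. By \eqref{hyp},
\[
\|Su-Su_r\|_p\le C_0\|\one_{\sigma>r}\,u\|_p,\qquad
\|e^{\rho\tau}Su_r\|_p\le C_0\|e^{\rho\sigma}u_r\|_p\le C_0e^{2\rho r}\|u\|_p .
\]
Therefore
\[
\|\one_{\tau>3r}\,Su\|_p\le C_0\|\one_{\sigma>r}\,u\|_p+C_0e^{-\rho r}\|u\|_p .
\]
If $p<\infty$, take the norm of both sides in
$L^p\bigl((0,\infty),\,kp\,r^{kp-1}dr\bigr)$ and use Fubini's theorem. If
$p=\infty$, multiply by $r^k$ and take the supremum over $r$. In both cases the
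result is
\[
3^{-k}\|\tau^kSu\|_p\le C_0\|\sigma^ku\|_p+C_0\,C(k,p)\,\rho^{-k}\|u\|_p .
\]
The last assertion follows from $\sigma^l(1+t/\rho)^{k-l}\le\tau^k$.
\end{proof}

The truncation is the one used in \cite{En} for $p=\infty$, and the integration
over $r$ is modeled on the proof of the Marcinkiewicz theorem. For $\rho\ge1$ one
has $(1+t/\rho)^{l-k}\le\rho^{k-l}(1+t)^{l-k}$, which gives the form stated in
\cite[(2.2)]{En}. The constant there is said to depend on $p$ alone. The example
$Su=e^{-t}u$ shows that it must also depend on $k$, and on $\rho$ when $\rho$ is
small.

\section{Viscous Conservation Laws}

Let $(\alpha,\beta)=(1,0)$, so that the equation is
\[
u_t-u_{xx}+g(u)_x=0 .
\]
The flux need not be convex. The only further assumption is
$g'(0)\ne0\ne g'(1)$. Since $g(\phi)=\phi'\le0$ and $g(0)=g(1)=0$, it amounts to
\begin{equation}\label{lax}
a(+\infty)=g'(0)<0<g'(1)=a(-\infty).
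\end{equation}

For the Burgers equation, algebraic rates can be read off from the Hopf--Cole
formula \cite{Ni}. For general fluxes and small data, pointwise bounds were
obtained in \cite{Ho}. Rates in $L^\infty$ for large data were obtained in
\cite{NZ} by way of the $L^1$ stability theorem of Freist\"uhler and Serre.
Theorem 3.1 of \cite{En} is the case of the next result in which $k>1$ and
$\epsilon$ is small.

\begin{theorem}\label{visc}
Assume \eqref{lax}. Let $k>0$, and let $\Psi$ be continuous with
$\epsilon=\|\Psi\|_{\infty,k}<\infty$. Then the solution exists for all $t>0$,
and for $0\le m\le k$ and $t>0$
\begin{equation}\label{viscest}
\|u(\cdot,t)-\phi\|_{\infty,m}
\le C\epsilon(1+\epsilon)^k\max(1,t^{-1/2})\,(1+t)^{m-k}.
\end{equation}
\end{theorem}

\begin{proof}
Lemma \ref{local} provides a global solution $v$ of \eqref{v}. One may assume
$\epsilon>0$. The proof consists of choosing $\theta$, checking the barrier, and
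comparing $v$ with it.

\step1 Let $\theta$ solve
\[
\theta''-a\theta'=2,\qquad\theta(0)=\theta'(0)=0 .
\]
With $A(x)=\int_0^xa$, this means $\theta'(x)=2e^{A(x)}\int_0^xe^{-A(y)}\,dy$.
Thus $\theta'$ has the sign of $x$, and $\theta\ge0$. By \eqref{lax} and
l'H\^opital's rule, $\theta'(x)\to-2/a(\pm\infty)\neq0$ as $x\to\pm\infty$. Hence
there is $B\ge1$ with
\[
|\theta'|\le B,\qquad 1+|x|\le B\bigl(1+\theta(x)\bigr).
\]

\step2 Define $z$ by \eqref{z} with $1/\delta=2B^2(k+1+Kk\epsilon)$, and set
$V=\epsilon z^{-k}$. Since $z\ge1$,
\begin{equation}\label{barrier}
V_t-V_{xx}+aV_x-KV_x^2
=\frac{k\epsilon\delta}{z^{k+1}}
\Bigl(-1+\theta''-a\theta'
-\frac{\delta\,\theta'^2}{z}\bigl(k+1+Kk\epsilon z^{-k}\bigr)\Bigr)>0 ,
\end{equation}
the large bracket being at least $-1+2-\frac12$. Moreover $\delta B\le1$, so that
$z(x,0)\le1+|x|$ and $|\Psi|\le V(\cdot,0)$.

\step3 Suppose that, for one of the two signs, $\pm v-V$ is positive somewhere in
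a strip $\R\times[0,t_1]$. This function is continuous and is nonpositive at
$t=0$. By \eqref{smooth} it tends to zero as $|x|\to\infty$, uniformly in the
strip. So it attains its maximum at a point with $t>0$. At that point
$V_t\le\pm v_t$, $V_x=\pm v_x$ and $V_{xx}\ge\pm v_{xx}$. By \eqref{v} and
\eqref{taylor},
\[
V_t-V_{xx}+aV_x\le\pm(v_t-v_{xx}+av_x)\le Kv_x^2=KV_x^2 ,
\]
which contradicts \eqref{barrier}. Hence $|v|\le V$ everywhere. As
$z\ge\delta(1+t+|x|)/B$, it follows that
\[
[v]_\infty(t)\le\epsilon(B/\delta)^k\le C\epsilon(1+\epsilon)^k\qquad(t\ge0).
\]
Now apply \eqref{smooth} between the times $t-h$ and $t$, where $h=\min(1,t)$.
This gives $[v_x]_\infty(t)\le Ch^{-1/2}\epsilon(1+\epsilon)^k$, and
\eqref{viscest} follows from \eqref{trade}.
\end{proof}

The factor $\max(1,t^{-1/2})$ is absent from the statement in \cite{En}, but it
is present in the proof; see \cite[(3.12)]{En}. It cannot be omitted, because
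$\|\Psi\|_{\infty,k}$ does not control $u(\cdot,0)-\phi=\Psi'$. To see this,
take a small multiple of $e^{-x^2}\sin nx$ for $\Psi$ and let $n\to\infty$.

\section{Korteweg--de Vries--Burgers Equations with General Flux}

Now let $\beta=1$ and $\alpha>0$, so that the equation is
\[
u_t+u_{xxx}-\alpha u_{xx}+g(u)_x=0 .
\]
A monotone profile is taken as given; for its existence see \cite{BS} and
\cite[Proposition 4.1]{En}. The assumption on the flux is
\begin{equation}\label{convex}
g'(0)<0<g'(1),\qquad g''>0\ \text{ on }[0,1].
\end{equation}

Stability of monotone profiles was shown in \cite{Pe}. Algebraic rates were
obtained by weighted energy estimates in \cite{NR} for the quadratic flux and in
\cite{YZZ} for more general ones. The recent $L^2$ theory with a time dependent
shift \cite{CEKS,SS} admits large perturbations for the quadratic flux, but it is
not aimed at rates that improve with $k$. Theorem 4.2 of \cite{En} is contained
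in the case $k>1$, $q\in\{2,4\}$ of the next result.

\begin{theorem}\label{disp}
Assume \eqref{convex}, and let $k>0$. There is $\epsilon_0>0$ such that if
$\epsilon=\|\Psi\|_{2,k}\le\epsilon_0$, then the solution exists for all $t>0$,
and
\begin{equation}\label{dispest}
\|u(\cdot,t)-\phi\|_{q,m}\le C\epsilon\,(1+t)^{m-k}
\qquad(t\ge1,\ \ 0\le m\le k,\ \ 2\le q\le\infty).
\end{equation}
\end{theorem}

\begin{proof}
Lemma \ref{local} again provides a global solution $v$ of \eqref{v}. The function
$y=\phi'\le0$ solves $y''-\alpha y'+ay=0$. A zero of $y$ would be a double zero
and would force $y\equiv0$. Hence $a'=g''(\phi)\phi'<0$ on $\R$.

\step1 Let $\theta(x)=\lambda\sqrt{1+x^2}$, where $\lambda|a(\pm\infty)|\ge3$.
Define $z$ by \eqref{z} and set $W=z^{2k}$. The claim is that for small
$\delta\in(0,1]$
\begin{equation}\label{weight}
W_t+\alpha W_{xx}+W_{xxx}+(aW)_x\le0,\qquad 3|W_x|\le\alpha W .
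\end{equation}
The second inequality follows from $|W_x|\le2k\lambda\delta W$. For the first,
put $b=1+a\theta'+\alpha\theta''+\theta'''$. Since $\theta'$ and $\theta''$ are
bounded, $z\ge1$ and $a'<0$, the chain rule gives
\[
W_t+\alpha W_{xx}+W_{xxx}+(aW)_x\le z^{2k-1}\bigl(2k\delta b+C\delta^2+a'\bigr)
\]
with $C$ independent of $\delta$. The function $b$ is continuous, and
$b(\pm\infty)=1-\lambda|a(\pm\infty)|\le-2$. Thus $b\le-1$ outside a compact
interval that does not depend on $\delta$. Outside this interval the bracket is
at most $-2k\delta+C\delta^2$. On the interval it is at most $C\delta+\max a'$,
and this maximum is negative. So \eqref{weight} holds for small $\delta$, which
is now fixed.

\step2 Let $E(t)=\int Wv^2\,dx$. Multiply \eqref{v} by $2Wv$ and integrate, using
$2vv_{xx}=(v^2)_{xx}-2v_x^2$ and $2vv_{xxx}=(v^2)_{xxx}-3(v_x^2)_x$. For $t>0$
this gives
\[
E'=\int(W_t+\alpha W_{xx}+W_{xxx})\,v^2-\int(2\alpha W+3W_x)\,v_x^2
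-2\int Wv\,N(v_x).
\]
To justify the computation, regard $N(v_x)$ as a given source term and mollify
\eqref{v} in $x$. The identity, integrated in time, passes to the limit because
it involves only $v$, $v_x$ and $N(v_x)$, which lie in $C((0,\infty);L^{2,k})$.

By \eqref{taylor} and an integration by parts,
\[
-2\int Wv\,N(v_x)\le\int(aW)_x\,v^2+2K\int W|v|\,v_x^2 .
\]
Together with \eqref{weight}, this yields
\begin{equation}\label{energy}
E'(t)\le-\bigl(\alpha-2K\|v(\cdot,t)\|_\infty\bigr)\int Wv_x^2\,dx .
\end{equation}

\step3 Since $z$ is comparable to $1+t+|x|$, the energy $E(t)$ is comparable to
$[v]_2(t)^2$, uniformly in $t$. By \eqref{smooth} and \eqref{sup} there are
constants $C_1,C_2$ with
\[
E(t)\le C_1\epsilon^2\quad(0\le t\le1),\qquad
\|v(\cdot,t)\|_\infty^2\le C_2E(t-1)\quad(t\ge1).
\]
Choose $\epsilon_0$ so that $2K\sqrt{C_1C_2}\,\epsilon_0\le\alpha$. Suppose that
$E\le C_1\epsilon^2$ on $[0,n]$ for an integer $n\ge1$. Then
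$2K\|v(\cdot,t)\|_\infty\le\alpha$ on $[n,n+1]$, and by \eqref{energy} $E$ does
not increase there. Consequently $E\le C_1\epsilon^2$ for all times. Using
\eqref{smooth} and \eqref{sup} once more,
\[
[v_x]_2(t)+[v_x]_\infty(t)\le C[v]_2(t-1)\le C\epsilon\qquad(t\ge1).
\]
H\"older's inequality gives the same bound for $[v_x]_q(t)$, $2\le q\le\infty$,
and \eqref{dispest} follows from \eqref{trade}.
\end{proof}

The boundedness of $g'$ and $g''$ is a standing hypothesis in Section 3 of
\cite{En}. It is not repeated in Section 4 of that paper, but the proof there
uses it in (4.10a,b), both to construct the solution and to estimate it. It can
be dropped if the data have some regularity, which need not be small. This covers
polynomial fluxes.

\begin{corollary}\label{cor}
Let $g\in C^2(\R)$ satisfy \eqref{convex}, with no condition on its growth, and
let $R>0$. Then the conclusion of Theorem \ref{disp} holds for data with
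$\|\Psi''\|_2\le R$, with $\epsilon_0$ depending also on $R$.
\end{corollary}

\begin{proof}
Modify $g$ outside $[-1,2]$ so that $g'$ and $g''$ are bounded, and apply Theorem
\ref{disp}. The resulting solution solves the original equation if $|v_x|\le1$.
For $t\ge1$ and small $\epsilon$ this follows from \eqref{dispest}. For $t\le1$,
note that $\|\Psi'\|_2^2\le\|\Psi\|_2\|\Psi''\|_2\le\epsilon R$, and that the
operator $T(t)$ of Appendix A is a contraction on $L^2$ that commutes with
$\partial_x$. Differentiate \eqref{duhamel}. By \eqref{kernel} and
\eqref{smooth},
\[
\|v_x(\cdot,t)\|_2\le\sqrt{\epsilon R}+C\epsilon\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds
=\sqrt{\epsilon R}+C\pi\epsilon=:\eta .
\]
Inserting this in the same formula and using \eqref{agmon} and \eqref{kernelsup}
gives $\|v_x(\cdot,t)\|_\infty\le\sqrt{2\eta R}+C\eta$. This is at most $1$ for
small $\epsilon$.
\end{proof}

\appendix
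\section{Short Time Estimates}

The material of this appendix is standard, and it uses only that $N$ is globally
Lipschitz with $N(0)=0$. Let $p=\infty$ if $\beta=0$ and $p=2$ if $\beta=1$. Let
$T(t)$ be the Fourier multiplier with symbol $e^{tP(\xi)}$, where
$P(\xi)=i\beta\xi^3-\alpha\xi^2$. A mild solution of \eqref{v} is a function with
$v,v_x\in C((0,\infty);L^p)$, with $\|v\|_p+t^{1/2}\|v_x\|_p$ bounded near $t=0$,
and with
\begin{equation}\label{duhamel}
v(t)=T(t)\Psi-\int_0^tT(t-s)N(v_x(s))\,ds .
\end{equation}
The integral equation in \cite{En} is an equivalent one, in which the term $av_x$
is included in the semigroup.

\begin{lemma}\label{local}
Let $\Psi\in L^{p,k}$, and let $\Psi$ be continuous if $p=\infty$. There is a
unique mild solution. It satisfies $v,v_x\in C((0,\infty);L^{p,k})$ and
\begin{equation}\label{smooth}
[v]_p(t+h)+h^{1/2}[v_x]_p(t+h)\le C[v]_p(t)\qquad(t\ge0,\ 0<h\le1).
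\end{equation}
If $\beta=1$, then also
\begin{equation}\label{sup}
[v]_\infty(t+1)+[v_x]_\infty(t+1)\le C[v]_2(t)\qquad(t\ge0).
\end{equation}
If $\beta=0$, then $v$ is continuous for $t\ge0$ and is a classical solution for
$t>0$.
\end{lemma}

\begin{proof}
The quantity $[y]_p(t)$ is comparable to $(1+t)^k\|y\|_{p,0}+\|y\|_{p,k}$. It is
therefore enough to prove \eqref{smooth} and \eqref{sup} with the fixed weights
$(1+|x|)^m$, $m\in\{0,k\}$. The starting point is
\begin{equation}\label{kernel}
\|\partial_x^jT(t)y\|_{p,m}\le Ct^{-j/2}\|y\|_{p,m}\qquad(0<t\le1,\ j=0,1,2).
\end{equation}
For $\beta=0$ this follows from the formula for the heat kernel and the
inequality $1+|x|\le(1+|x-x'|)(1+|x'|)$. For $\beta=1$, all derivatives of $tP$
of positive order are bounded by $C(1+t\xi^2)$. Hence
$|\partial_\xi^ne^{tP}|\le C_ne^{-\alpha t\xi^2/2}$, and so
$|\partial_\xi^n(\xi^je^{tP})|\le C_nt^{-j/2}$ for every $n\ge0$. Multiplication
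by $\xi^je^{tP}$ thus has norm at most $Ct^{-j/2}$ on the Sobolev space $H^m$,
which is the Fourier image of $L^{2,m}$.

Use the norm $\sup_{0<t\le t_0}\bigl(\|v\|_{p,m}+t^{1/2}\|v_x\|_{p,m}\bigr)$ on
functions with $v,v_x\in C((0,t_0];L^{p,m})$. By \eqref{kernel} and the identity
$\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$, the right side of \eqref{duhamel} is a
Lipschitz function of $v$ with constant $Ct_0^{1/2}$. Fix $t_0\le1$,
independently of $\Psi$, so that this constant is at most $\frac12$. There is then
a unique fixed point, the same for both values of $m$, and its norm is at most
$C\|\Psi\|_{p,m}$. Repeating the argument gives a unique global solution.
Starting at time $t$ and taking at most $\lceil1/t_0\rceil$ steps gives
\eqref{smooth}.

Let $\beta=1$. Integrating $(y^2)'$ from $x$ to $+\infty$ if $x\ge0$, and to
$-\infty$ if $x<0$, shows that
\begin{equation}\label{agmon}
\|y\|_{\infty,m}^2\le2\|y\|_{2,m}\|y'\|_{2,m}.
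\end{equation}
With \eqref{kernel} this gives
\begin{equation}\label{kernelsup}
\|\partial_x^jT(t)y\|_{\infty,m}\le Ct^{-3/4}\|y\|_{2,m}
\qquad(0<t\le1,\ j=0,1).
\end{equation}
Apply this to \eqref{duhamel}, started at time $t$. Since
$\|N(v_x(t+s))\|_{2,m}\le Cs^{-1/2}\|v(t)\|_{2,m}$ and
$\int_0^1(1-s)^{-3/4}s^{-1/2}ds<\infty$, estimate \eqref{sup} follows.

Let $\beta=0$. Then $\Psi$ is uniformly continuous and the integral in
\eqref{duhamel} is $O(t^{1/2})$, so $v(t)\to\Psi$ uniformly as $t\to0$. By
\eqref{kernel} for $j=1,2$, the H\"older seminorm of $\partial_xT(t)y$ with
exponent $\frac12$ is at most $Ct^{-3/4}\|y\|_\infty$. By \eqref{duhamel}, $v_x$
and hence $N(v_x)$ are H\"older continuous in $x$, locally uniformly in $t>0$.
The heat potential of a bounded continuous source that is H\"older continuous in
$x$, uniformly in $t$, solves the inhomogeneous heat equation classically
\cite[Chapter 1]{Fr}. Applying this from any positive initial time completes the
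proof.
\end{proof}

\end{document}
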